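\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Fbar}{\overline{\FF}_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\rr}{\mathfrak r}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
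\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Primary torsion over pro-$p$ extensions]{Uniform boundedness of primary torsion of elliptic curves over nonabelian pro-$p$ extensions of the rational numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Elliptic curve, torsion points, pro-$p$ extension, Selmer group, modular symbol}
\subjclass[2020]{Primary: 11G05, Secondary: 11F67, 11G18, 11R23.}

\begin{abstract}
Let $p\geq5$ and $\ell\neq p$ be primes, and let $L$ be the maximal pro-$p$ extension of $\QQ$ unramified outside a set of primes $S$. We prove that the $\ell$-primary torsion of all elliptic curves defined over $L$ is uniformly bounded, provided that the primes of $S$ split into boundedly many primes in $\QQ(\mu_{\ell^\infty})$. This condition holds for every finite $S$, and for explicit sets of density arbitrarily close to $1$. The proof constructs modular abelian varieties of $\ell$-power level with only finitely many points over $L$.
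\end{abstract}

\maketitle

\section{Introduction}

An elliptic curve over a number field has only finitely many rational torsion points. The first general bound that does not depend on the curve treats one prime at a time.

\begin{theorem}[Manin \cite{manin}]\label{thm:manin}
Let $K$ be a number field and let $\ell$ be a prime. There is an integer $n$ such that no elliptic curve over $K$ has a $K$-rational point of order $\ell^n$.
\end{theorem}

Mazur \cite{mazur77} later bounded the whole torsion subgroup for $K=\QQ$, and Merel \cite{merel} did so for every number field. All of these proofs use the finite degree of $K$ in an essential way.

\begin{question}\label{q}
Over which infinite algebraic extensions of $\QQ$ does Theorem \ref{thm:manin} remain true?
\end{question}

Much of the work on torsion over infinite extensions concerns curves that are defined over $\QQ$. For such curves the possible torsion subgroups are known over the compositum of all quadratic fields \cite{laska,fujita} and over $\QQ^\ab$ \cite{chou}. In Question \ref{q} the $j$-invariant may have arbitrarily large degree, so one has to control points of unbounded degree on $X_1(\ell^n)$. For finitely ramified abelian extensions this is made possible by the following result.

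\begin{theorem}[Kato {\cite[Theorem 14.4]{kato}}, Rohrlich \cite{rohrlich}]\label{thm:KR}
For all positive integers $M$ and $m$, the group $J_1(M)(\QQ(\mu_{m^\infty}))$ is finitely generated.
\end{theorem}

Combined with Faltings' theorem and Ribet's theorem on torsion in cyclotomic extensions \cite{ribet81}, this shows that Theorem \ref{thm:manin} holds over $\QQ(\mu_{m^\infty})$. The argument treats the characters of the Galois group one at a time, and it needs that group to be abelian. In another direction, Mazur and Rubin \cite{MR} construct, for a given curve of positive genus, infinite extensions over which it acquires few points. Those extensions are built to suit the curve. Here we answer Question \ref{q} for a natural family of nonabelian fields that are fixed in advance.

\begin{defn}
For a prime $p$ and a set of primes $S$, let $\QQ_S(p)$ be the compositum of all finite Galois extensions of $\QQ$ that have $p$-power degree and are unramified outside $S$. For a prime $\ell$, we call $S$ {\bfseries $\ell$-admissible} if
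\[
\sup_{v\in S}\ \ord_\ell\bigl(v^{2(\ell-1)}-1\bigr)<\infty .
\]
Equivalently, the number of primes of $\QQ(\mu_{\ell^\infty})$ above $v$ is bounded for $v\in S$.
\end{defn}

\begin{example}
A finite set is $\ell$-admissible for every $\ell$. If $S$ contains enough primes congruent to $1$ modulo $p$, then the Golod--Shafarevich inequality shows that $\Gal(\QQ_S(p)/\QQ)$ is infinite and is not a $p$-adic Lie group. Admissible sets can also be very large. For odd $\ell$, the set of all primes $v$ with $v^{\ell-1}\not\equiv1\pmod{\ell^m}$ is $\ell$-admissible and has density $1-\ell^{1-m}$.
\end{example}

\begin{theorem}\label{thm:main}
Let $p\geq5$ and $\ell\neq p$ be primes, let $S$ be an $\ell$-admissible set, and let $L=\QQ_S(p)$. There is an integer $n$ such that no elliptic curve over $L$ has an $L$-rational point of order $\ell^n$.
\end{theorem}

\begin{cor}\label{cor:density}
For every $\varepsilon>0$ there is a set of primes $S$ of lower density at least $1-\varepsilon$ with the following property. For all primes $p\geq 5$ and $\ell\neq p$, the $\ell$-primary torsion of elliptic curves over $\QQ_S(p)$ is uniformly bounded.
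\end{cor}

Theorem \ref{thm:main} is deduced from the following substitute for Theorem \ref{thm:KR}.

\begin{theorem}\label{thm:AV}
With $p$, $\ell$ and $L$ as in Theorem \ref{thm:main}, there are infinitely many newforms $g$ of weight $2$ and $\ell$-power level whose abelian variety $A_g$ has only finitely many $L$-rational points.
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} is the analogue of Manin's theorem and not of Merel's: we do not bound the set of primes $\ell$ that occur. We also prove nothing when $p\leq3$, when $\ell=p$, or when $S$ is the set of all primes.
\end{remark}

A $p$-group acting on a nonzero $\FF_p$-vector space has a nonzero fixed vector. So the vanishing of a suitable mod $p$ Selmer group over $\QQ$ passes to all of $L$. This principle is familiar from Iwasawa theory and goes back to Mazur \cite{mazur72}. The difficulty is to find a newform of $\ell$-power level for which that Selmer group vanishes, when $p$, $\ell$ and $S$ are all prescribed. We first produce an ordinary newform $f$ by reducing the Eichler--Selberg trace formula modulo $p$, a congruence version of the computation in \cite{serre}, or by using an Eisenstein congruence. We then twist $f$ by a character of large $\ell$-power conductor. If the residual representation is reducible, we bound the Selmer group by class groups in the manner of Greenberg and Vatsal \cite{GV}, and apply a theorem of Washington \cite{washington}. Otherwise we prove that infinitely many twisted $L$-values are units, and apply Kato's Euler system \cite{kato}. The use of generators of homology to prove nonvanishing modulo $p$ is due to Stevens \cite{stevens} and Ash and Ginzburg \cite{AG}, and Kim and Sun \cite{KS} have studied it for prime-power conductors.

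Section \ref{sec:galois} collects the facts about Galois representations that we need. Section \ref{sec:growth} reduces the problem over $L$ to one over $\QQ$. The form $f$ is constructed in Section \ref{sec:forms}, its twisted $L$-values are studied in Section \ref{sec:Lvalues}, and the Selmer groups are computed in Section \ref{sec:selmer}. The results above are proved in Section \ref{sec:proofs}.

\section{Galois representations associated to newforms}\label{sec:galois}

Throughout, $p\geq5$ and $\ell\neq p$ are primes. We fix embeddings of $\Qbar$ in $\CC$ and in $\Qbar_p$. Let $\OO\subset\Qbar$ be the resulting valuation ring and $\mm$ its maximal ideal. A \emph{unit} is an element of $\OO\setminus\mm$. We write $G_K$ for the absolute Galois group of $K$ and $\omega$ for the mod $p$ cyclotomic character.

All newforms have weight $2$. Let $g=\sum a_m q^m$ be a newform of level $M$ and character $\psi$. Let $R_g$ be the ring of integers of its coefficient field and let $\pp=\mm\cap R_g$. In the isogeny class attached to $g$ we choose an abelian variety $A_g/\QQ$ with an action of $R_g$. It is a quotient of $J_1(M)$. The representation $\rho_g$ of $G_\QQ$ on $T_\pp A_g$ has trace $a_r$ and determinant $\psi(r)r$ at an arithmetic Frobenius element for $r\nmid pM$. We put $W_g=A_g[\pp]$ and write $\bar\rho_g$ for the representation on $W_g\otimes\Fbar$. The newform attached to the twist of $g$ by a Dirichlet character $\chi$ is denoted $g\otimes\chi$.

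Suppose that $p\nmid M$. We call $g$ \emph{ordinary} if $a_p$ is a unit. In that case reduction modulo $p$ gives an exact sequence of $G_{\QQ_p}$-modules
\[
0\to W_g^0\to W_g\to W_g^\et\to0
\]
whose outer terms are lines. Inertia acts on $W_g^0$ through $\omega$, and $W_g^\et$ is unramified with Frobenius eigenvalue $a_p$. If $g$ is not ordinary, then the restriction of $\bar\rho_g$ to $G_{\QQ_p}$ is irreducible. See \cite[Theorems 2.5 and 2.6]{edixhoven}.

\begin{defn}
We call $\bar\rho_g$ {\bfseries large} if its projective image is conjugate to $\PSL_2(\FF_{p^k})$ or $\PGL_2(\FF_{p^k})$ with $p^k>5$. We call $g$ {\bfseries generic at} a prime $v$ if neither $1$ nor $\omega$ is a composition factor of the restriction of $\bar\rho_g$ to $G_{\QQ_v}$.
\end{defn}

If $g$ is generic at $v\neq p$, then local duality and the local Euler characteristic formula give
\begin{equation}\label{eq:local}
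H^i(\QQ_v,W_g)=0\qquad(i=0,1,2).
\end{equation}
Our reference for Galois cohomology is \cite[Chapters VII and VIII]{NSW}.

\begin{lemma}\label{lem:large}
Suppose that $\bar\rho_g$ is large.
\begin{enumerate}
\item $\bar\rho_g$ is not isomorphic to its twist by any nontrivial character.
\item For every $N\geq1$ there is a prime $r\equiv1\pmod N$ with $r\nmid pM$ and $a_r\not\equiv r+1\pmod\mm$.
\item In a suitable basis, $\rho_g(G_{\QQ^\ab})$ contains $\SL_2(\ZZ_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\bar\rho_g(G_{\QQ^\ab})$ is the commutator subgroup of the image, so it is conjugate to $\SL_2(\FF_{p^k})$. Schur's lemma gives (1). For (2), use Chebotarev's theorem to find $r\equiv1\pmod{pN}$ whose Frobenius has trace different from $2$.

The residue field $R_g/\pp$ contains the traces of $\bar\rho_g$, hence contains $\FF_{p^k}$, and the conjugation above can be carried out over $R_g/\pp$. By the main theorem of \cite{mano}, a closed subgroup of $\GL_2(R_{g,\pp})$ whose reduction contains $\SL_2(\FF_{p^k})$ with $p^k>5$ contains a conjugate of $\SL_2$ of the Witt vectors of $\FF_{p^k}$. This gives (3).
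\end{proof}

The next lemma is the only place where admissibility is used.

\begin{lemma}\label{lem:twist}
Let $f$ be an ordinary newform of $\ell$-power level and let $S$ be $\ell$-admissible. Let $\chi$ be a character of conductor $\ell^n$ and order prime to $p$, and put $g=f\otimes\chi$. Then $g$ is ordinary and has $\ell$-power level. If $n$ is large in terms of $f$ and $S$, then $g$ is generic at every prime of $S\cup\{p,\ell\}$, and inertia at $\ell$ fixes no nonzero vector of $W_g$.
\end{lemma}

\begin{proof}
The first assertion is clear. Choose $c\geq1$ such that every eigenvalue of $\bar\rho_f$ and every value of $\omega$ has order dividing $c$. Reduction modulo $\mm$ is injective on the values of $\chi$. So if $1$ or $\omega$ is a composition factor of $\bar\rho_f\otimes\chi$ on a subgroup of $G_\QQ$, then $\chi^c$ is trivial on that subgroup. For large $n$ this cannot happen on the inertia group at $\ell$.

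Suppose that it happens on $G_{\QQ_v}$ with $v\neq\ell$. Then $\chi(v^c)=1$, so $v^{2(\ell-1)c}\equiv1\pmod{\ell^n}$, and therefore
\[
n\leq\ord_\ell(c)+\ord_\ell\bigl(v^{2(\ell-1)}-1\bigr).
\]
The right side is bounded for $v\in S\cup\{p\}$.
\end{proof}

\section{Growth of Mordell--Weil groups in $p$-extensions}\label{sec:growth}

Let $g$ be an ordinary newform of $\ell$-power level, and write $A=A_g$ and $W=W_g$. Let $\Sigma$ be a finite set of primes containing $p$ and $\ell$. Let $\QQ^\Sigma$ be the maximal extension of $\QQ$ unramified outside $\Sigma$ and $\infty$. For a number field $K\subset\QQ^\Sigma$, define
\[
\Sel^\Sigma(K,W)=\ker\Bigl(H^1(\QQ^\Sigma/K,W)\to\bigoplus_{w\mid p}H^1(K_w,W^\et)\Bigr).
\]
No condition is imposed at the primes of $\Sigma$ other than $p$.

\begin{prop}\label{prop:descent}
Suppose that $g$ is generic at $p$ and that $\Sel^\Sigma(\QQ,W)=0$. Then $A(K)$ is finite for every Galois extension $K/\QQ$ of $p$-power degree contained in $\QQ^\Sigma$.
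\end{prop}

\begin{proof}
Put $G=\Gal(K/\QQ)$ and let $w$ be a prime of $K$ above $p$. By genericity, $W$ has no nonzero $G_\QQ$-invariants and $W^\et$ has no nonzero $G_{\QQ_p}$-invariants. Since $G$ and $\Gal(K_w/\QQ_p)$ are $p$-groups, it follows that
\begin{equation}\label{eq:H0}
H^0(K,W)=0\qquad\text{and}\qquad H^0(K_w,W^\et)=0.
\end{equation}
By inflation and restriction, the map $H^1(\QQ^\Sigma/\QQ,W)\to H^1(\QQ^\Sigma/K,W)^G$ is bijective and the map $H^1(\QQ_p,W^\et)\to H^1(K_w,W^\et)$ is injective. Hence
\[
\Sel^\Sigma(K,W)^G\simeq\Sel^\Sigma(\QQ,W)=0.
\]
As $G$ is a $p$-group, we conclude that $\Sel^\Sigma(K,W)=0$.

The Kummer map embeds $A(K)/\pp A(K)$ in $H^1(\QQ^\Sigma/K,W)$. Let $\widetilde A$ be the reduction of $A$ at $w$ and let $k_w$ be the residue field. The composite of the Kummer map with the map to $H^1(K_w,W^\et)$ factors through $\widetilde A(k_w)/\pp\widetilde A(k_w)$. This quotient is zero, because the finite group $\widetilde A(k_w)$ has no $\pp$-torsion by \eqref{eq:H0}. So $A(K)/\pp A(K)$ lies in $\Sel^\Sigma(K,W)=0$. Since $A(K)$ is a finitely generated $R_g$-module, it is finite.
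\end{proof}

\begin{lemma}\label{lem:torsion}
If $L/\QQ$ is a totally real Galois extension, then the torsion subgroup of $A(L)$ is finite.
\end{lemma}

\begin{proof}
Let $\rr$ be a prime of $R_g$. Complex conjugation has determinant $-1$ on $V_\rr A$. If $\rr\nmid2$, then $A(L)[\rr]$ is therefore a $G_\QQ$-stable subspace of $A[\rr]$ of dimension at most one, and so it lies in $A(\QQ^\ab)$. The torsion subgroup of $A(\QQ^\ab)$ is finite \cite{ribet81}, so $A(L)[\rr]=0$ for all but finitely many $\rr$.

If $A(L)[\rr^\infty]$ were infinite for some $\rr$, then the $G_L$-invariants would form a nonzero proper $G_\QQ$-stable subspace of $V_\rr A$. But $V_\rr A$ is irreducible \cite[Theorem 2.3]{ribet77}.
\end{proof}

\section{Ordinary newforms of $\ell$-power level}\label{sec:forms}

\begin{prop}\label{prop:f}
There is an ordinary newform $f$ of $\ell$-power level and trivial character that satisfies one of the following conditions.
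\begin{enumerate}
\item $\bar\rho_f$ is reducible.
\item $\bar\rho_f$ is large, $f$ is supercuspidal at $\ell$, and $p\nmid\ell-1$.
\end{enumerate}
\end{prop}

We prove this in two cases.

\subsection{The case when $p$ divides $\ell^2-1$.}
Since $p\geq5$, the rational cuspidal subgroup of $J_0(\ell^2)$ has order divisible by $p$ \cite{ling}. So the trivial character is a composition factor of $J_0(\ell^2)[p]$, and hence of $\bar\rho_f$ for some newform $f$ on $\Gamma_0(\ell)$ or $\Gamma_0(\ell^2)$. As $\bar\rho_f$ is reducible, $f$ is ordinary, and it satisfies (1).

\subsection{The case when $p$ does not divide $\ell^2-1$.}
Let $\mathcal H=\ZZ[T_r:r\neq\ell]$ be the abstract Hecke algebra of weight $2$ and trivial character. It has the basis $T_m$, $\ell\nmid m$. Let $\lambda\colon\mathcal H\to\ZZ$ be the linear form with $\lambda(T_m)=1$ if $m$ is a square and $\lambda(T_m)=0$ otherwise.

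\begin{lemma}\label{lem:trace}
Let $t\in\mathcal H$. For all sufficiently large odd $n$, the trace of $t$ on $S_2^{\rm new}(\Gamma_0(\ell^n))$ equals
\[
\frac{\ell^{n-3}(\ell+1)(\ell-1)^2}{12}\,\lambda(t).
\]
\end{lemma}

\begin{proof}
We may take $t=T_m$. Let $\tau(n)$ be its trace on $S_2(\Gamma_0(\ell^n))$, as given by the Eichler--Selberg formula \cite[Theorem 2.2]{SV}. For large $n$, the elliptic terms depend on $n$ only through the numbers of roots, modulo high powers of $\ell$, of finitely many quadratic polynomials with nonzero discriminant. These numbers are eventually constant. The hyperbolic term for a factorization $m=dd'$ is
\[
-\frac{\min(d,d')}2\sum_i\varphi\bigl(\ell^{\min(i,n-i)}\bigr),
\]
where $\varphi$ is Euler's function and the sum is over $0\leq i\leq n$ with $\ell^{\min(i,n-i)}\mid d-d'$. It is eventually constant unless $d=d'$. Thus, for large $n$,
\[
\tau(n)=\lambda(T_m)\Bigl(\frac{\ell^{n-1}(\ell+1)}{12}-\frac{\sqrt m}{2}\,c(n)\Bigr)+C_m,
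\]
where $c(2j)=\ell^j+\ell^{j-1}$, $c(2j+1)=2\ell^j$, and $C_m$ does not depend on $n$. The trace on the new subspace is $\tau(n)-2\tau(n-1)+\tau(n-2)$. For odd $n$ we have $c(n)-2c(n-1)+c(n-2)=0$, and the lemma follows.
\end{proof}

The form $\lambda$ is the tensor product of its restrictions to the rings $\ZZ[T_r]$. View $T_r$ as the adjacency operator of the $(r+1)$-regular tree. Then $D_{r,e}=T_{r^e}-T_{r^{e-2}}$ sums over the sphere of radius $e\geq 2$, and $\lambda$ takes the diagonal entry. Hence
\begin{equation}\label{eq:lambda}
\lambda(T_r^2)=r+1\qquad\text{and}\qquad\lambda\bigl(Q(T_r)D_{r,e}\bigr)=(r+1)r^{e-1}
\end{equation}
for every monic $Q\in\ZZ[x]$ of degree $e$.

There are finitely many quadratic fields unramified outside $p\ell$. For each of them, choose an inert prime $r\nmid p\ell$ with $r\not\equiv-1\pmod p$. If the field is not contained in $\QQ(\mu_p)$, we can take $r\equiv1\pmod p$. If it is, we use that there are at least two quadratic nonresidues modulo $p$. Let $\mathcal R$ be the set of chosen primes, and put
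\[
Q_r(x)=\prod_{\zeta^{60}=1}\bigl(x^2-r(2+\zeta+\zeta^{-1})\bigr)\in\ZZ[x],
\qquad
t=T_p^2\prod_{r\in\mathcal R}Q_r(T_r)D_{r,120}.
\]
By \eqref{eq:lambda}, $\lambda(t)$ is prime to $p$. By Lemma \ref{lem:trace}, the trace of $t$ on $S_2^{\rm new}(\Gamma_0(\ell^n))$ is then a unit for some odd $n\geq3$. So the eigenvalue of $t$ on some newform $f$ in this space is a unit. This form is ordinary, and $Q_r(a_r(f))$ is a unit for all $r\in\mathcal R$.

The last condition says that the ratio of the eigenvalues of $\bar\rho_f(\mathrm{Frob}_r)$ is not a $60$th root of unity. So the projective order of $\bar\rho_f(\mathrm{Frob}_r)$ does not divide $60$.

Suppose that $\bar\rho_f$ is irreducible. By Dickson's classification, its projective image is dihedral, or is one of $A_4$, $S_4$, $A_5$, $\PSL_2(\FF_{p^k})$, $\PGL_2(\FF_{p^k})$. In the dihedral case there is a quadratic field unramified outside $p\ell$ whose inert primes $r\nmid p\ell$ all have projective order $2$, contrary to the choice of $\mathcal R$. The groups $A_4$, $S_4$, $A_5\simeq\PSL_2(\FF_5)$ and $\PGL_2(\FF_5)$ have exponent dividing $60$. Hence $\bar\rho_f$ is large.

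Finally, a principal series or special representation of $\PGL_2(\QQ_\ell)$ has conductor exponent even or equal to $1$. So $f$ is supercuspidal at $\ell$, and it satisfies (2). This proves Proposition \ref{prop:f}. \qed

\section{Twisted $L$-values modulo $p$}\label{sec:Lvalues}

A \emph{modular symbol} is a function $\phi\colon\PP^1(\QQ)^2\to\CC$ such that $\phi\{x,y\}+\phi\{y,z\}=\phi\{x,z\}$. The group $\GL_2(\QQ)$ acts by $(\phi|\gamma)\{x,y\}=\phi\{\gamma x,\gamma y\}$. A cusp form $h$ of weight $2$ defines the symbol $[h]\{x,y\}=2\pi i\int_x^y h(z)\,dz$. Let $\iota=\sm{-1}001$. For a newform $g$, the theorems of Manin and Shimura \cite{manin72,shimura} provide periods $\Omega_g^\pm$ such that the symbols
\[
\phi_g^\pm=\frac{[g]\pm[g]|\iota}{2\Omega_g^\pm}
\]
take values in $\OO$ and are nonzero modulo $\mm$. They have the same Hecke eigenvalues as $g$. We have $\phi_g^-\{0,\infty\}=0$, and $\phi_g^+\{0,\infty\}=L(g,1)/\Omega_g^+$ up to sign.

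\begin{prop}\label{prop:unit}
Let $f$ be as in Proposition \ref{prop:f}(2). Then $\phi^+_{f\otimes\chi}\{0,\infty\}$ is a unit for infinitely many characters $\chi$ of $\ell$-power conductor.
\end{prop}

We fix such an $f$ for the rest of this section, and let $N$ be its level. All characters in this section have $\ell$-power conductor. Their orders are prime to $p$, because $p\nmid\ell(\ell-1)$. Since $f$ is supercuspidal at $\ell$, each newform $f\otimes\eta$ equals $\sum_{\ell\nmid m}\eta(m)a_m(f)q^m$ and is killed by $U_\ell$.

Let $\mathcal F$ be the span of the forms $(f\otimes\eta)(\ell^jz)$, for all $\eta$ and all $j\in\ZZ$. It consists of the series
\[
\sum_{j\in\ZZ}\ \sum_{m\geq1,\ \ell\nmid m}a_m(f)\,\xi(\ell^jm)\,e^{2\pi i\ell^jmz},
\qquad\xi\in C_c^\infty(\QQ_\ell^\times).
\]
The Kirillov model of a supercuspidal representation is exactly $C_c^\infty(\QQ_\ell^\times)$ \cite[\S2]{JL}. So $\mathcal F$ is the space of holomorphic forms obtained from those vectors in the automorphic representation of $f$ that are spherical at all primes other than $\ell$. In particular, $\mathcal F$ is stable under $\GL_2^+(\ZZ[1/\ell])$.

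Since $\iota$ normalizes this group, the group also preserves the space $V$ spanned by the symbols $[h]$ and $[h]|\iota$ with $h\in\mathcal F$. This space is spanned by
\[
\phi_{\eta,j}^\pm=\phi^\pm_{f\otimes\eta}\big|\sm{\ell^j}001 .
\]

\begin{lemma}\label{lem:basis}
The symbols $\phi_{\eta,j}^\pm$ are linearly independent modulo $\mm$. Consequently they form a basis of $V$, and an $\OO$-valued element of $V$ has all its coordinates in $\OO$.
\end{lemma}

\begin{proof}
Consider a finite relation modulo $\mm$. After applying a power of $\sm\ell001$, we may assume that all $j\geq0$. The symbols involved are then invariant under some $\Gamma_1(\ell^b)$, and they are eigenvectors for $\iota$ and for the operators $T_r$ with $r\nmid p\ell$. By Lemma \ref{lem:large}(1), distinct pairs $(\eta,\pm)$ give distinct systems of eigenvalues modulo $\mm$. So we may assume that only one pair occurs.

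The operator $U_\ell$ sends $\phi^\pm_{\eta,j}$ to $\ell\phi^\pm_{\eta,j-1}$ for $j\geq1$, and it kills $\phi^\pm_{\eta,0}$. If $j$ is the largest index with a nonzero coefficient, then applying $U_\ell^j$ gives $\phi^\pm_{\eta,0}\equiv0$, which is false.

For the last assertion, linear independence shows that the coordinates are algebraic. If they were not all in $\OO$, then dividing by one of least valuation would give a nontrivial relation modulo $\mm$.
\end{proof}

For cusps $x=a/b$ and $y=c/d$ in lowest terms, put $\Delta(x,y)=|ad-bc|$. This number is invariant under $\SL_2(\ZZ)$.

\begin{lemma}\label{lem:euclid}
Let $n\geq1$. If $\ell^n$ divides $\Delta(x,y)$, then there is a chain of cusps $x=x_0,x_1,\dots,x_k=y$ with $\Delta(x_i,x_{i+1})=\ell^n$ for all $i$.
\end{lemma}

\begin{proof}
We use induction on $d=\Delta(x,y)$. The cases $d=0$ and $d=\ell^n$ are trivial. Otherwise, move $x$ to $\infty$, so that $y=c/d$. The number $\ell^nc/d$ is not an integer, and one of the two integers adjacent to it is prime to $\ell$. Call that integer $a$, and put $x_1=a/\ell^n$. Then $\Delta(x,x_1)=\ell^n$, while $\Delta(x_1,y)=|ad-\ell^nc|$ is a multiple of $\ell^n$ that is smaller than $d$.
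\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unit}]
Suppose that $\phi^+_{f\otimes\chi}\{0,\infty\}\in\mm$ whenever the conductor of $\chi$ is at least $\ell^{n_0}$. Diagonal matrices fix $0$ and $\infty$, so $\phi^\pm_{\chi,j}\{0,\infty\}\in\mm$ for all such $\chi$ and all $j$.

Put $\phi=\phi_f^+$. As $\gamma$ runs over $\SL_2(\ZZ)$, there are only finitely many symbols $\phi|\gamma\in V$. Together they involve a finite set of pairs $(\eta,j)$. Let $n$ be large and let $\ell\nmid a$. Translation by $a/\ell^n$ multiplies the $m$th term of $(f\otimes\eta)(\ell^jz)$ by $e^{2\pi iam/\ell^{n-j}}$. As a function of $m\in(\ZZ/\ell^{n-j}\ZZ)^\times$, this factor has sum zero on each coset of $1+\ell^{n-j-1}\ZZ$. It is therefore a linear combination of primitive characters modulo $\ell^{n-j}$. The same holds with $-a$ in place of $a$, which takes care of the symbols $[h]|\iota$.

Thus, once $n$ is large, the symbol $\phi\big|\gamma\sm1{a/\ell^n}01$ is a combination of symbols $\phi^\pm_{\chi,j}$ in which $\chi$ has conductor at least $\ell^{n_0}$. It is $\OO$-valued, so the coefficients lie in $\OO$ by Lemma \ref{lem:basis}. Evaluating at $\{0,\infty\}$, we obtain
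\[
\phi\{\gamma(a/\ell^n),\gamma\infty\}\in\mm\qquad\text{for all }\gamma\in\SL_2(\ZZ)\text{ and all }a\text{ prime to }\ell.
\]
In other words, $\phi\{x,y\}\in\mm$ whenever $\Delta(x,y)=\ell^n$. By Lemma \ref{lem:euclid}, the same is true whenever $\ell^n$ divides $\Delta(x,y)$.

We may assume that $N\mid\ell^n$. Let $r\equiv1\pmod{\ell^n}$ be a prime. Since $\SL_2(\ZZ)$ surjects onto $\SL_2(\ZZ/\ell^n\ZZ)$, each of the $r+1$ cosets $\Gamma_0(N)\alpha$ that define $T_r$ has a representative $\alpha\equiv1\pmod{\ell^n}$. For such $\alpha$ we have $\ell^n\mid\Delta(x,\alpha x)$ for every cusp $x$, and so $\phi|\alpha\equiv\phi\pmod\mm$. Hence $a_r(f)\equiv r+1\pmod\mm$ for all these $r$. This contradicts Lemma \ref{lem:large}(2).
\end{proof}

\section{Determining the Selmer groups}\label{sec:selmer}

\begin{prop}\label{prop:selmer}
Let $f$ be as in Proposition \ref{prop:f} and let $S$ be $\ell$-admissible. There are infinitely many characters $\chi$ of $\ell$-power conductor for which $g=f\otimes\chi$ is generic at $p$ and
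\[
\Sel^\Sigma(\QQ,W_g)=0
\]
for every finite set $\Sigma$ with $\{p,\ell\}\subseteq\Sigma\subseteq S\cup\{p,\ell\}$.
\end{prop}

In both cases below, $\chi$ has order prime to $p$, and its conductor is so large that Lemma \ref{lem:twist} applies. Its choice does not depend on $\Sigma$. We write $W=W_g$, $A=A_g$ and $G_\Sigma=\Gal(\QQ^\Sigma/\QQ)$.

\subsection{The case when $\bar\rho_f$ is reducible.}

\begin{theorem}[Washington \cite{washington}]\label{thm:wash}
Let $k$ be an abelian number field. The $p$-parts of the class numbers of the layers of the cyclotomic $\ZZ_\ell$-extension of $k$ are bounded.
\end{theorem}

\begin{lemma}\label{lem:class}
If $\theta\colon G_\QQ\to\Fbar^\times$ has conductor $\ell^n$ and $n$ is sufficiently large, then $H^1(\QQ,\theta)$ contains no nonzero class that is unramified at every prime.
\end{lemma}

\begin{proof}
Let $k_n$ be the largest subfield of $\QQ(\mu_{\ell^n})$ of degree prime to $p$, and let $C_n$ be the $p$-part of its class group. The natural maps $C_n\to C_{n+1}$ are injective, since $[k_{n+1}:k_n]$ is prime to $p$. By Theorem \ref{thm:wash}, there is an $n_1$ such that they are bijective for $n\geq n_1$. So $\Gal(k_n/k_{n_1})$ acts trivially on $C_n$.

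Restriction to $k_n$ embeds the everywhere unramified classes in the group of $\Gal(k_n/\QQ)$-equivariant homomorphisms from $C_n$ to $\theta$. This group vanishes when $n>n_1$, because $\theta$ is then nontrivial on $\Gal(k_n/k_{n_1})$.
\end{proof}

Since $f$ is ordinary with trivial character, the composition factors of $\bar\rho_f$ are $\eta$ and $\omega\eta^{-1}$, where $\eta$ has $\ell$-power conductor. Choose $\chi$ of large conductor so that $\chi\eta$ is odd, and put $\theta_1=\chi\eta$ and $\theta_2=\chi\eta^{-1}$. Both characters are odd and have large conductor. After a finite extension of scalars, $W$ has composition factors $\theta_1$ and $\omega\theta_2$, and $W^\et$ is the restriction of $\theta_1$. We claim that
\begin{enumerate}
\item[(a)] the map $H^1(G_\Sigma,\theta_1)\to H^1(\QQ_p,\theta_1)$ is injective, and
\item[(b)] $H^1(G_\Sigma,\omega\theta_2)=0$.
\end{enumerate}

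By genericity, $H^1(\QQ_v,\theta_1)=0$ for $v\in\Sigma\setminus\{p\}$. A class in the kernel in (a) is thus unramified everywhere, and it vanishes by Lemma \ref{lem:class}.

For (b), genericity gives $H^2(\QQ_v,\omega\theta_2)=0$ for all $v\in\Sigma$. By Poitou--Tate duality, $H^2(G_\Sigma,\omega\theta_2)$ is then dual to the group of classes in $H^1(G_\Sigma,\theta_2^{-1})$ that are trivial at all primes of $\Sigma$. That group is zero by Lemma \ref{lem:class}. The character $\omega\theta_2$ is even and nontrivial, so the global Euler characteristic formula shows that its $H^1$ and $H^2$ have the same dimension. This proves (b).

Now let $c\in\Sel^\Sigma(\QQ,W)$. Suppose first that $\omega\theta_2$ is a submodule of $W$. Its restriction to $G_{\QQ_p}$ is $W^0$, so by (a) the image of $c$ in $H^1(G_\Sigma,\theta_1)$ vanishes. Then $c=0$ by (b). Otherwise $\theta_1$ is a submodule of $W$, and by (b) the class $c$ comes from some $c'\in H^1(G_\Sigma,\theta_1)$. This submodule maps isomorphically onto $W^\et$, so $c'$ is trivial at $p$, and $c'=0$ by (a). This proves Proposition \ref{prop:selmer} in the reducible case.

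\subsection{The case when $\bar\rho_f$ is large.}

Let $g$ be a newform of level $M$ prime to $p$ and character $\psi$. Let $R$ be the completion of $R_g$ at $\pp$, and let $H$ be the $g$-eigenspace of $H^1(X_1(M)(\CC),R)$. Put $T=H(1)$, with its Galois action. Choose a generator $\delta$ of $H^+$ that is rational over the coefficient field, and write the plus part of the class of $2\pi i\,g(z)\,dz$ as $\Omega\delta$. We write $\bar g$ for the complex conjugate newform, $L_{(p)}$ for an $L$-function without its Euler factor at $p$, and $\exp^*$ for the dual exponential map.

\begin{theorem}[Kato {\cite[Theorems 12.5 and 14.5]{kato}}]\label{thm:kato}
Suppose that $L(g,1)\neq0$ and that, in some basis of $T$, the image of $G_{\QQ(\mu_{p^\infty})}$ contains $\SL_2(\ZZ_p)$. Then $H^1(\ZZ[1/p],T)$ has rank one over $R$, and it contains a class $z$ such that
\[
\exp^*(z)=\frac{L_{(p)}(\bar g,1)}{\Omega}\,g
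\qquad\text{and}\qquad
\#H^2(\ZZ[1/p],T)\leq\bigl[H^1(\ZZ[1/p],T):Rz\bigr].
\]
\end{theorem}

We apply this to $g=f\otimes\chi$, where $\chi$ is given by Proposition \ref{prop:unit} and has large conductor. The hypothesis on the image holds by Lemma \ref{lem:large}(3). Inertia at $\ell$ has no invariants on $W$, hence no cohomology on $T$. So the cohomology groups in Theorem \ref{thm:kato} are those of $G_{\{p,\ell\}}$.

We first show that $pL_{(p)}(\bar g,1)/\Omega$ is a unit. By Lemma \ref{lem:large}(2), there is a prime $r\equiv1\pmod M$ such that $a_r-r-1$ is a unit. The operator $T_r-r-1$ carries paths between cusps to closed cycles on $X_1(M)$. So $\phi_g^+$ is nonzero modulo $\mm$ on closed cycles, and $\Omega/\Omega_g^+$ is a unit. Thus $L(g,1)/\Omega$ is a unit.

The Atkin--Lehner operator is an automorphism of the smooth model of $X_1(M)$ over $\ZZ[1/M,\mu_M]$. By the $q$-expansion principle it sends $g$ to a unit multiple of $\bar g$, so $L(\bar g,1)/L(g,1)$ is a unit. Finally, $p$ times the Euler factor that has been removed is
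\[
p-\bar a_p+\bar\psi(p)=p+\bar\psi(p)(1-a_p).
\]
This is a unit because $W^\et$ is nontrivial.

Next we identify the relevant lattice of differentials. The module $\Hom_R(H,R)$ is a torsion-free quotient of $T_pJ_1(M)\otimes_{\ZZ_p}R$. It is a lattice in $V_\pp A$, so it is isomorphic to $T_\pp A$ because $\bar\rho_g$ is irreducible. Therefore $T\simeq\Hom_R(T_\pp A,R(1))$, and $A[\pp^\infty]$ is the quotient of $J_1(M)[p^\infty]\otimes_{\ZZ_p}R$ by a $p$-divisible subgroup. Since $p>2$, this remains true over $\ZZ_p$ by \cite[Corollaire 3.3.6]{raynaud}. The cotangent space of $A[\pp^\infty]$ is thus a saturated line among the integral differentials on $X_1(M)$. By the $q$-expansion principle, its generators are unit multiples of $g$. So $p\exp^*(z)$ generates it.

Since $W^\et$ is nontrivial, the $\pp$-adic completion $A(\QQ_p)_\pp$ of $A(\QQ_p)$ comes from the formal group. The logarithm maps it isomorphically onto $p$ times the tangent space of $A[\pp^\infty]$. The local Tate pairing of $z$ with a point $x$ is the value of $\exp^*(z)$ on $\log x$. Hence $z$ maps to a generator of $\Hom_R(A(\QQ_p)_\pp,R)\simeq R$.

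The module $H^1(\ZZ[1/p],T)$ has rank one, and it is torsion-free because $\bar\rho_g$ is irreducible. So it is generated by $z$, and Theorem \ref{thm:kato} gives $H^2(\ZZ[1/p],T)=0$. The Poitou--Tate exact sequence
\[
H^1(\ZZ[1/p],T)\to\Hom_R(A(\QQ_p)_\pp,R)\to\Sel_{\pp^\infty}(A/\QQ)^\vee\to H^2(\ZZ[1/p],T)
\]
now shows that the classical Selmer group $\Sel_{\pp^\infty}(A/\QQ)$ is zero. Since $H^0(\QQ,W)=0$, the classical $\pp$-Selmer group is zero as well.

It remains to see that $\Sel^\Sigma(\QQ,W)$ is contained in the classical $\pp$-Selmer group. At primes outside $\Sigma$, both groups impose the unramified condition. At primes of $\Sigma\setminus\{p\}$ there is no condition to check, by \eqref{eq:local}. At $p$, the kernel of $H^1(\QQ_p,W)\to H^1(\QQ_p,W^\et)$ is a quotient of $H^1(\QQ_p,W^0)$, which has dimension one by genericity. As in the proof of Proposition \ref{prop:descent}, this kernel contains the Kummer image of $A(\QQ_p)/\pp A(\QQ_p)$, which also has dimension one. So the two local conditions at $p$ agree. This completes the proof of Proposition \ref{prop:selmer}. \qed

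\section{Bounding the torsion over $\QQ_S(p)$}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:AV}]
Let $g$ be one of the twists given by Proposition \ref{prop:selmer}. Their characters $\chi^2$ have unbounded conductor, so there are infinitely many distinct forms $g$.

Every point of $A_g(L)$ is defined over a finite Galois extension $K/\QQ$ of $p$-power degree that is unramified outside a finite subset of $S$. Let $\Sigma$ be the union of that subset with $\{p,\ell\}$. By Propositions \ref{prop:selmer} and \ref{prop:descent}, the group $A_g(K)$ is finite. So $A_g(L)$ is a torsion group. Since $p$ is odd, $L$ is totally real, and Lemma \ref{lem:torsion} shows that $A_g(L)$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $g$ as in Theorem \ref{thm:AV}, and let $\ell^b$ be its level. Using a rational cusp as base point, we obtain a nonconstant morphism $X_1(\ell^b)\to A_g$ over $\QQ$. Its fibers are finite, so $X_1(\ell^b)(L)$ is finite. The level of a newform of weight $2$ is at least $11$, so $Y_1(\ell^b)$ is a fine moduli space. Hence, up to isomorphism over $L$, only finitely many elliptic curves $E/L$ have an $L$-rational point of order $\ell^b$.

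It suffices to show that $E(L)[\ell^\infty]$ is finite for each of these curves. Choose a number field $K\subset L$ over which $E$ is defined. The group $\Gal(K(E[\ell^\infty])/K)$ has an open pro-$\ell$ subgroup, while $\Gal(L/K)$ is pro-$p$. So $L\cap K(E[\ell^\infty])$ is a number field. All points of $E(L)[\ell^\infty]$ are rational over this number field, and so there are finitely many of them.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:density}]
For a prime $\ell$ and a power $Q$ of $\ell$, let $B(\ell,Q)$ be the set of primes $v$ with $v^{2(\ell-1)}\equiv1\pmod Q$. This set lies in at most $4\ell$ residue classes modulo $Q$, and it has no element below $Q^{1/2\ell}$. For $x<Q^2$ it has at most $4\ell(1+x/Q)$ elements up to $x$. For $x\geq Q^2$ it has $O(\ell x/(Q\log x))$ elements up to $x$, by the Brun--Titchmarsh inequality. It follows that, for fixed $\ell$,
\[
\sup_{x\geq2}\frac{\#\{v\in B(\ell,Q):v\leq x\}}{\pi(x)}\longrightarrow0\qquad\text{as }Q\to\infty .
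\]
For each $\ell$, choose $Q_\ell$ so that this supremum is at most $\varepsilon2^{-\ell}$. Let $S$ be the complement of the union of the sets $B(\ell,Q_\ell)$. Then $S$ has lower density at least $1-\varepsilon$, and it is $\ell$-admissible for every $\ell$. Now apply Theorem \ref{thm:main}.
\end{proof}

\end{document}
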